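\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[The Stability Index]{On the Stability Index of Viscous Strong Detonation Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyng and Zumbrun computed the \emph{stability index} of a strong detonation of the reacting Navier-Stokes equations, and showed that for an ideal gas in the ZND limit it has the sign required for stability. We give a short proof of this theorem. One energy identity replaces the high-frequency asymptotics, the tracking lemma and the homotopy back to zero frequency. A monotonicity and compactness argument replaces geometric singular perturbation theory, and applies to every profile. For completeness, we also prove their separate result on small heat release.
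\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Preliminaries}\label{Intro}

\subsection{Introduction}
When a planar detonation loses stability to longitudinal disturbances, what one typically sees is an oscillating, or ``galloping,'' front \cite{FD,FW}. Lyng and Zumbrun \cite{LZ} supplied a mathematical reason. They computed an index that counts unstable eigenvalues modulo two. For an ideal gas with small dissipation they found that the count is even and that no eigenvalue can cross the origin. Our purpose is to give a simpler proof of their theorem.

The model is the reacting Navier-Stokes system
\begin{align}
\rho_t+(\rho u)_x&=0,\label{mass}\\
(\rho u)_t+(\rho u^2+p)_x&=(\nu u_x)_x,\\
\tilde\E_t+(u\tilde\E+up)_x&=(\theta T_x+\nu uu_x+q\rho dY_x)_x,\\
(\rho Y)_t+(\rho uY)_x&=(\rho dY_x)_x-k\rho Y\varphi(T)\label{react}
\end{align}
for the density $\rho$, velocity $u$, temperature $T$ and reactant fraction $Y$. Here $\E=\rho(e+u^2/2)$ and $\tilde\E=\E+q\rho Y$, and $\nu,\theta,d,k,q$ are positive constants. The ignition function $\varphi\ge0$ is smooth and vanishes for $T\le T_i$. The pressure $p$ and internal energy $e$ are smooth functions of $(\rho,T)$ with
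\begin{equation}\label{eos}
e_T>0,\qquad p_\rho>0,\qquad p-\rho^2e_\rho=\tau p_T\quad\text{for some smooth }\tau>0.
\end{equation}
This is Kawashima's symmetrizability condition, assumed in \cite{LZ}, written out for these equations. Every thermodynamically stable gas satisfies it with $\tau=T$. The sound speed is given by $c^2=p_\rho+\tau p_T^2/(\rho^2e_T)$. An \emph{ideal gas} has $p=R\rho T$ and $e=c_vT$, and we then write $\Gamma=R/c_v$.

Throughout, a dot denotes a first variation, never a time derivative. A prime denotes $d/dx$, and $[\,\cdot\,]$ is the value at $+\infty$ minus the value at $-\infty$.

\subsection{Plan of the Paper}
The rest of Section~\ref{Intro} defines the waves and the index and states the results. Section~\ref{RF} computes the index for a general gas. Section~\ref{IG} finds its sign for an ideal gas in the ZND limit, which completes the proof of the main theorem. Section~\ref{SQ} treats small heat release.

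\subsection{Strong Detonations}\label{profiles}
In the frame of the wave, $m=-\rho u$ is a constant, which we take positive. Put $v=1/\rho$ and $Z=Y+dY'/(mv)$. After one integration, with constants $P$ and $H$, the traveling wave ODE for $X=(v,T,Y,Z)$ is
\begin{equation}\label{ode}
\begin{aligned}
\nu m\,v'&=f:=P-m^2v-p, & dY'&=mv(Z-Y),\\
(\theta/m)\,T'&=g:=H-qZ-e-Pv+\tfrac12m^2v^2,\qquad & Z'&=k\varphi(T)Y/(mv).
\end{aligned}
\end{equation}

\begin{defn}
A \emph{strong detonation} is a solution of \eqref{ode}, with $v,T>0$ and $0\le Y\le1$, that connects rest points $X_\pm$ satisfying
\[
Y_-=0,\quad \varphi(T_-)>0,\qquad Y_+=1,\quad T_+<T_i,
\]
and the Lax 3-shock inequalities $|u_-|<c_-$, $|u_+|>c_+$.
\end{defn}

Such waves are constructed in \cite{Ga,Wa,GS,Wi}. We make no use of these constructions.

Freeze $Z$ and consider the planar system for $(v,T)$. At one of its rest points,
\begin{equation}\label{jac}
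\frac{\partial(f,g)}{\partial(v,T)}=\begin{pmatrix}\rho^2p_\rho-m^2&-p_T\\-\tau p_T&-e_T\end{pmatrix},
\quad\text{with determinant }\rho^2e_T(u^2-c^2).
\end{equation}
A subsonic rest point is thus a saddle. At a supersonic one both diagonal entries are negative, so it is a sink.

Near $X_+$ the variable $Z$ is constant along orbits, so the stable manifold of $X_+$ is locally the hyperplane $Z=1$. At $X_-$ the linearized $(Y,Z)$ equations do not involve $(\dot v,\dot T)$, and they form a saddle whose unstable direction has positive entries. Hence $X_-$ is hyperbolic, and its unstable plane $\cV$ has a basis $V_g,V_r$ with
\begin{equation}\label{basis}
\dot Y(V_g)=\dot Z(V_g)=0,\qquad \dot v(V_g)\ne0,\qquad \dot Y(V_r)>0,\quad \dot Z(V_r)>0.
\end{equation}
Here $V_g$ is the unstable eigenvector of the planar system, and $\dot v(V_g)\neq0$ because $g_T<0$. In particular the profile approaches both end states exponentially.

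We can now define the two factors of the index. Let $\xi=(\xi_v,\xi_T,\xi_Y,\xi_Z)$ be a solution of the variational equation of \eqref{ode} that decays at $-\infty$ and is independent of $X'$. Put
\[
\omega=v'\xi_Z-Z'\xi_v .
\]
The plane spanned by $X'$ and $\xi$ tends to $\cV$ as $x\to-\infty$, so $\omega\ne0$ near $-\infty$ by \eqref{basis}. \emph{Choose the sign of $\xi$ so that $\omega>0$ there.} For large $x$ the component $\xi_Z$ is constant, and we set
\begin{equation}\label{gamma}
\bar\gamma=-\xi_Z(+\infty).
\end{equation}
The sign of $\bar\gamma$ does not depend on the choice of $\xi$. Moreover $\bar\gamma\neq0$ exactly when the unstable manifold of $X_-$ and the stable manifold of $X_+$ meet transversally along the profile.

Next let $U=(\rho,\rho u,\E)^{tr}$, and let $A$ be the Jacobian of the Euler flux at $U_-$. Its eigenvalues are
\[
a_1=u_--c_-\;<\;a_2=u_-\;<\;0\;<\;a_3=u_-+c_-,
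\]
with eigenvectors $r_j^-$. The form $\dot U\mapsto\dot p+\rho c\,\dot u$, evaluated at $U_-$, is a left eigenvector for $a_3$. We may therefore scale $r_1^-,r_2^-$ so that
\begin{equation}\label{left}
\det(r_1^-,r_2^-,\dot U)=\dot p+\rho_-c_-\dot u .
\end{equation}
Choosing units with $\rho_+=1$, we set
\begin{equation}\label{delta}
\Delta=\det(r_1^-,r_2^-,[U]+\vec q\,),\qquad \vec q=(0,0,q)^{tr}.
\end{equation}

\subsection{The Evans Function and the Conjugation Lemma}
The eigenvalue problem for the linearization about the wave can be written as a system $W'=\bA(x,\lam)W$ whose coefficients have limits $\bA_\pm(\lam)$. The only result we quote is the following form of the gap lemma of \cite{GZ,KS}, which is needed to define the Evans function.

\begin{lemma}[Conjugation Lemma \cite{MeZ}]\label{conj}
Let $\bA$ be continuous in $x$ and analytic in $\lam$, with $|\bA-\bA_\pm|\le Ce^{-\delta|x|}$ for $\pm x\ge0$, locally uniformly in $\lam$. Near any $\lam_0$ there are invertible matrices $\Phi_\pm(x,\lam)=I+O(e^{-\delta|x|/2})$ on $\pm x\ge0$, analytic in $\lam$, such that $W=\Phi_\pm V$ takes the solutions of $V'=\bA_\pm V$ to those of $W'=\bA W$. If $\bA$ and $\bA_\pm$ depend continuously on a further parameter, with the same bound, then so does $\Phi_\pm$.
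\end{lemma}

For $\lam>0$ let $E_+(\lam)$ be the stable subspace of $\bA_+$ and $E_-(\lam)$ the unstable subspace of $\bA_-$. We check in Lemma~\ref{limits} that their dimensions are complementary and that they continue analytically through $\lam=0$. The solution spaces $\cW^\pm(\lam)=\Phi_\pm e^{x\bA_\pm}E_\pm(\lam)$ then continue as well. For $\lam>0$ they consist of the solutions that decay at $\pm\infty$.

The \emph{Evans function} $D(\lam)$ is the determinant, at $x=0$, of a basis of $\cW^+$ followed by a basis of $\cW^-$. The bases are taken analytic in $\lam$ and real for real $\lam$. The \emph{stability index} is
\[
\tilde\Gamma=\sgn D'(0)D(+\infty),
\]
where $\sgn D(+\infty)$ means the sign for large real $\lam$. A change of bases, of phase coordinates or of the point of evaluation multiplies $D$ on $[0,\infty)$ by a continuous nonvanishing real factor, and so does not affect $\tilde\Gamma$.

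\subsection{Discussion}
\subsubsection{Results}
If $\tilde\Gamma=-1$, then $D$ has a positive zero and the wave is unstable. If $\tilde\Gamma=+1$, the positive zeros are even in number, counted with multiplicity, which is consistent with stability. The main theorem of \cite{LZ} is the following.

\begin{thm}\label{main}
\textup{(i)} For every strong detonation, $D(0)=0$, $D(\lam)\ne0$ for large real $\lam$, and
\[
\tilde\Gamma=\sgn\bar\gamma\Delta,
\]
with $\bar\gamma$ and $\Delta$ given by \eqref{gamma} and \eqref{delta}.

\textup{(ii)} For an ideal gas, fix $q,k,\varphi$, the end states, and $\hat\nu,\hat\theta,\hat d>0$. If $\epsilon>0$ is small enough, every strong detonation with these data and $(\nu,\theta,d)=\epsilon(\hat\nu,\hat\theta,\hat d)$ is transversal and has $\tilde\Gamma=+1$.
\end{thm}

This is slightly more than is proved in \cite{LZ}. We do not assume that the profile leaves $X_-$ along the reactive mode, and (ii) covers all profiles, not only those of \cite{GS}. The same paper contains a second, independent result.

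\begin{thm}\label{smallq}
Fix $\nu,\theta,d,k,\varphi$. Let a family of strong detonations converge uniformly on $\R$, as $q\to0$, to a strong detonation with $q=0$, whose gas-dynamical part is then a viscous shock. Suppose that the Evans function of this shock has no zero in $\re\lam\ge0$ other than a simple one at the origin. Then the same is true of the detonations for small $q$.
\end{thm}

\subsubsection{Earlier Work}
The index comes from \cite{AGJ} and, for shocks, from \cite{GZ,BSZ}. To evaluate it, \cite{LZ} expands the normal modes as $\lam\to\infty$, applies the tracking lemma, and returns to $\lam=0$ by a homotopy and a lemma of Serre. The sign in the ZND limit is then read from the singular manifolds of \cite{GS}, after two changes of coordinates. The later papers that we know quote the result \cite{TZ}, extend its low-frequency part to several dimensions \cite{JLW}, or find the ZND limit of the whole Evans function \cite{Z}. The last of these gives much more than an index, but it needs both tracking and a matched asymptotic description of the profile.

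Our proof rests on two observations. First, a single quadratic form increases along solutions of the limiting systems for all $\lam>0$, and along solutions of the full system for large $\lam$. It counts the decaying modes, orients them, and gives the sign of $D(+\infty)$. Second, the sign of $\bar\gamma$ is known once $\omega$ is known not to vanish, and this is a uniqueness statement that can be proved by compactness.

Several ingredients are borrowed. The quadratic form is the usual symmetrizer energy flux, and its use to show that subspaces are transverse descends from Serre's lemma; see \cite{BSZ} and the appendix of \cite{LZ}. The calculation of $D'(0)$ is that of \cite{GZ,LZ}, shortened by flux variables, for which see \cite{BHLZ}. Lemma~\ref{shape} is in the spirit of \cite{Gi,Wa}, and Lemma~\ref{nozero} uses the familiar device of normalizing at a maximum point. For Theorem~\ref{smallq} we claim no new idea: we follow the continuity argument of \cite{LZ} and supply a standard high-frequency estimate.

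\section{Reacting Flow}\label{RF}
In this section $\lam\ge0$ is real, and so are all solutions. Undotted quantities are evaluated on the profile.

\subsection{The Linearized Equations}
Write
\[
w=(\dot\rho,\hat w),\qquad \hat w=(\dot u,\dot T,\dot Y),\qquad
h=-\bigl(\nu\dot u',\ \theta\dot T',\ d(\rho\dot Y'+Y'\dot\rho)\bigr).
\]
Thus $h$ is the variation of the diffusive fluxes. We use the eigenvalue problem in two forms.

\subsubsection{Flux Form}
Let $F=(F_1,\dots,F_4)$ be the variation of the total fluxes, convective and diffusive, in \eqref{mass}--\eqref{react}. Then
\begin{equation}\label{F12}
F_1=u\dot\rho+\rho\dot u,\qquad F_2=uF_1-m\dot u+\dot p+h_1,
\end{equation}
while $F_3=uh_1+h_2+qh_3$ and $F_4=h_3$ up to terms linear in $w$. The map
\[
(w,h)\longmapsto W=(\hat w,F)\in\R^7
\]
therefore has determinant $-u>0$. We take $W$ as the phase variable. Its equation $W'=\bA W$ consists of the definition of $h$ and the four linearized balance laws, so Lemma~\ref{conj} applies. With $\tilde F=(F_1,F_2,F_3)$ and $\tilde U=U+\rho Y\vec q$, the three conservation laws read
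\begin{equation}\label{cons}
\tilde F'=-\lam\dot{\tilde U}.
\end{equation}
At $\lam=0$, then, $\tilde F$ is constant. The solutions with $\tilde F=0$ are those that leave $m,P,H$ unvaried. We identify them with the solutions of the variational equation of \eqref{ode}, and for them
\begin{equation}\label{ident}
\dot u=-m\dot v,\qquad F_4=-m\dot Z .
\end{equation}

\subsubsection{Symmetric Form}
By \eqref{eos}, the temperature obeys
\[
\rho e_T(T_t+uT_x)+\tau p_Tu_x=\theta T_{xx}+\nu u_x^2+qk\rho Y\varphi .
\]
Linearizing the equations for $\rho,u,T,Y$ gives
\begin{equation}\label{sym}
\lam A^0w+A^1w'+\begin{pmatrix}0\\h'\end{pmatrix}=G,
\end{equation}
where
\[
A^0=\diag(1,\rho,\rho e_T,\rho),\qquad
A^1=uA^0+\begin{pmatrix}0&\rho&0&0\\p_\rho&0&p_T&0\\0&\tau p_T&0&0\\0&0&0&0\end{pmatrix}.
\]
The term $G$ is linear in $(w,h)$, with bounded coefficients independent of $\lam$. In the limiting systems it equals $k\rho\varphi\dot Y(0,0,q,-1)^{tr}$, which vanishes at $+\infty$.

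For a constant $K>0$ put $\hat S=\diag(1,1/\tau,K)$ and $S=\diag(p_\rho/\rho,\hat S)$. Then $SA^1$ is symmetric. Define
\[
Q=-w\cdot SA^1w-2\hat w\cdot\hat Sh .
\]

\begin{lemma}\label{energy}
The inequality $Q'\ge c_0|W|^2$ holds, for some $c_0>0$,
\begin{enumerate}
\item[(a)] along solutions of the limiting systems, for each $\lam>0$, if $K=K(\lam)$ is large;
\item[(b)] along solutions of the full system, if $K=1$ and $\lam$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=\diag(\nu,\theta,\rho d)$, so that $\hat w'=-B^{-1}h+O(|Y'\dot\rho|)$. By \eqref{sym},
\[
Q'=2\lam\,w\cdot SA^0w+2h\cdot\hat SB^{-1}h+\mathcal R,\qquad
|\mathcal R|\le C|w|(|w|+|h|),
\]
with $C$ independent of $x$ and $\lam$. This gives (b). In the limiting systems
\[
\mathcal R=-2w\cdot SG=2k\rho\varphi\bigl(K\dot Y^2-q\dot T\dot Y/\tau\bigr)\ge-\frac{k\rho\varphi q^2}{2K\tau^2}\,\dot T^2,
\]
which gives (a).
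\end{proof}

In either case, a nonzero solution has $Q<0$ everywhere if it decays at $+\infty$, and $Q>0$ everywhere if it decays at $-\infty$. On the other hand, $Q=-up_\rho\dot\rho^2/\rho\ge0$ when $\hat w=0$, and $Q=0$ when $w=0$. Define
\[
\pi_+W=\hat w\in\R^3,\qquad \pi_-W=w\in\R^4 .
\]
We conclude that, in both cases of Lemma~\ref{energy},
\begin{equation}\label{inj}
\text{at every $x$, the map $\pi_\pm$ is injective on the solutions decaying at $\pm\infty$.}
\end{equation}

\subsection{The Evans Function}

\begin{lemma}\label{limits}
The spaces $E_+(\lam)$ and $E_-(\lam)$ have dimensions $3$ and $4$ and continue analytically through $\lam=0$. For every $\lam\ge0$, the map $\pi_\pm$ is an isomorphism on $E_\pm(\lam)$. Moreover
\[
E_+(0)=\{F=0\},\qquad E_-(0)=\spn(V_1,V_2)\oplus\cV,
\]
where $V_j$ is the constant solution with $\dot U=r_j^-$ and $\dot Y=0$. For any basis $\zeta_1,\zeta_2$ of $\cV$,
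\begin{equation}\label{orient}
\sgn\det\pi_-(V_1,V_2,\zeta_1,\zeta_2)=\sgn\bigl(\dot v(\zeta_2)\dot Z(\zeta_1)-\dot Z(\zeta_2)\dot v(\zeta_1)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $\lam>0$. Neither $\bA_+$ nor $\bA_-$ has an eigenvalue on the imaginary axis, since $Q$ cannot increase strictly along a periodic or constant solution. By \eqref{inj}, each has a stable subspace of dimension at most $3$ and an unstable subspace of dimension at most $4$. As $3+4=7$, these bounds are attained and the projections are isomorphisms.

Now let $\lam=0$. In the limiting system at $+\infty$ we have $F'=0$, and on $\{F=0\}$ the system is the linearization of \eqref{ode} within the stable manifold of $X_+$. So $\{F=0\}$ is the stable subspace. It continues analytically and, having dimension $3$, its continuation is $E_+(\lam)$.

At $-\infty$ we have $\tilde F'=0$, and on $\{\tilde F=0\}$ the system is hyperbolic with unstable plane $\cV$. The kernel of $\bA_-(0)$ consists of the constant states with $\dot Y=0$, for which $\tilde F=A\dot U$. For small $\lam$ it continues to an invariant subspace, parametrized by $\tilde F$, on which \eqref{cons} reads
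\[
\tilde F'=-\lam\bigl(A^{-1}+O(\lam)\bigr)\tilde F .
\]
Since the $a_j$ are distinct, this subspace has three analytic eigenvectors, with eigenvalues $-\lam/a_j+O(\lam^2)$. Those with $j=1,2$ are unstable for $\lam>0$ and reduce to $V_1,V_2$ at $\lam=0$. Together with the continuation of $\cV$ they span $E_-(\lam)$.

It remains to prove \eqref{orient}, which also shows that $\pi_-$ is invertible on $E_-(0)$. It suffices to take $(\zeta_1,\zeta_2)=(V_g,V_r)$. Let $\mu>0$ be the eigenvalue of $V_g$. For this vector $F_1=F_2=0$ and $h_1=-\nu\mu\dot u$, so \eqref{F12} gives $\dot p=(m+\nu\mu)\dot u$. Of the four vectors only $V_r$ has $\dot Y\ne0$, and $\partial U/\partial(\rho,u,T)$ has determinant $\rho^2e_T$. Hence, by \eqref{left},
\[
\det\pi_-(V_1,V_2,V_g,V_r)=\frac{m+\nu\mu+\rho c}{\rho^2e_T}\;\dot u(V_g)\,\dot Y(V_r).
\]
By \eqref{basis} and \eqref{ident}, this has the sign of $-\dot v(V_g)\dot Z(V_r)$.
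\end{proof}

Let $(W_j^\pm)$ be a basis of $\cW^\pm(\lam)$, continuous in $\lam\geq0$. Its span tends to $E_\pm(\lam)$ as $x\to\pm\infty$, locally uniformly in $\lam$. By the lemma, $\det\pi_\pm(W_j^\pm)$ has a fixed sign for all large $\pm x$, and this sign does not depend on $\lam$. Call the basis \emph{positive} if the sign is $+$. From now on
\[
D(\lam)=\det(W_1^+,W_2^+,W_3^+,W_1^-,\dots,W_4^-)|_{x=0}
\]
is computed with positive bases. Its sign does not depend on which ones are used.

\subsubsection{Calculation of $D'(0)$}

\begin{prop}\label{low}
$D(0)=0$ and $\sgn D'(0)=\sgn\bar\gamma\Delta$.
\end{prop}
\begin{proof}
At $\lam=0$ choose a positive basis of $\cW^+$ with $W_1^+=X'$, and take
\[
(W_1^-,W_2^-,W_3^-,W_4^-)=(\Phi_-V_1,\ \Phi_-V_2,\ \xi,\ X').
\]
This basis is positive by \eqref{orient}, because $\omega>0$ near $-\infty$. Continue both bases analytically, keeping $W_4^-$ in the part of $\cW^-$ that continues $\cV$. Then $W_1^+$ and $W_4^-$ decay exponentially at their respective ends, uniformly for small $\lam$.

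Subtract the first column of $D$ from the last. The new column vanishes at $\lam=0$, so $D(0)=0$. By \eqref{cons}, its $\tilde F$ component is
\[
-\lam\int_{-\infty}^x\dot{\tilde U}(W_4^-)-\lam\int_x^{\infty}\dot{\tilde U}(W_1^+)
=-\lam\int_{\R}\tilde U'+O(\lam^2)=-\lam\bigl([U]+\vec q\,\bigr)+O(\lam^2).
\]

By Abel's formula we may evaluate the determinant at any $x$. Take $x$ so large that $T<T_i$ on $[x,\infty)$ and $\det\pi_+(W_j^+)>0$ there. At $\lam=0$ all of $F$ is constant on this interval, so $F(W_j^+)=0$. Also $\tilde F(W_j^-)=a_jr_j^-$ for $j=1,2$, while $\tilde F(\xi)=0$ and $F_4(\xi)=m\bar\gamma$. Thus $D'(0)$ is a positive multiple of
\[
\det\begin{pmatrix}
\pi_+(W_j^+)&*&*&*&*\\
0&a_1r_1^-&a_2r_2^-&0&-[U]-\vec q\\
0&*&*&m\bar\gamma&*
\end{pmatrix}
=\det\pi_+(W_j^+)\;m\,a_1a_2\;\bar\gamma\Delta ,
\]
where the rows are grouped as $\hat w,\tilde F,F_4$. Finally, $a_1a_2>0$.
\end{proof}

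\subsubsection{Large $\lam$ Behavior}

\begin{prop}\label{high}
$D(\lam)>0$ for all large real $\lam$.
\end{prop}
\begin{proof}
By Lemma~\ref{energy}(b) and \eqref{inj}, $\det\pi_\pm(W_j^\pm)$ never vanishes, so it is positive at $x=0$. We may therefore use the bases that $\pi_\pm$ sends to the standard ones at $x=0$. In the coordinates $(w,h)$ they are the columns of $\binom{J}{N_+}$ and $\binom{I_4}{N_-}$, where the last three rows of $J$ form $I_3$. So $D$ has the sign of
\[
\det\begin{pmatrix}J&I_4\\N_+&N_-\end{pmatrix}=\det(N_+-N_-J).
\]
For $0\ne y\in\R^3$, the vectors $(Jy,N_+y)\in\cW^+$ and $(Jy,N_-Jy)\in\cW^-$ have the same $w$ component, and both have $\hat w=y$. The form $Q$ is negative on the first and positive on the second. Subtracting,
\[
2\,y\cdot\hat S(N_+-N_-J)y>0 .
\]
A real matrix with positive definite symmetric part has positive determinant, and $\det\hat S>0$.
\end{proof}

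\subsection{The Stability Index}
Propositions~\ref{low} and~\ref{high} give $\tilde\Gamma=\sgn\bar\gamma\Delta$. This proves Theorem~\ref{main}(i).

\section{Ideal Gas}\label{IG}
Now $p=RT/v$, $e=c_vT$ and $c^2=(1+\Gamma)pv$. Where $f=0$ we have $p=P-m^2v$, so the flow is subsonic or supersonic according as $v$ is less or greater than
\[
v_*=\frac{(1+\Gamma)P}{(2+\Gamma)m^2}.
\]
In particular $v_-<v_*<v_+$. Eliminating $T$ from $f=g=0$ shows that the rest points of the planar system satisfy
\begin{equation}\label{rest}
(v-v_*)^2=(v_--v_*)^2+\frac{2\Gamma q}{(2+\Gamma)m^2}\,Z .
\end{equation}

\subsection{Reduction of $\Delta$}

\begin{prop}\label{signdelta}
For an ideal gas, $\Delta=[\rho]\,v_-(p_-+\Gamma p_++mc_-)<0$.\footnote{The opposite sign is reported in \cite{LZ}. Reversing $r_1^-$ reverses $\Delta$, so only the sign of the whole index is intrinsic.}
\end{prop}
\begin{proof}
Apply \eqref{left} to $\dot U=[U]+\vec q=([\rho],0,[\tilde\E])^{tr}$, for which
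\[
\rho_-\dot u=mv_-[\rho],\qquad \dot p=\Gamma\bigl([\tilde\E]+\tfrac12m^2v_-^2[\rho]\bigr).
\]
At both end states $\tilde\E=\rho H-p$. Also $[p]=-m^2[v]=m^2v_-v_+[\rho]$ and $H=(1+1/\Gamma)p_-v_-+\frac12m^2v_-^2$. Hence
\[
\dot p=[\rho]\,v_-\bigl((1+\Gamma)p_--\Gamma m^2[v]\bigr)=[\rho]\,v_-(p_-+\Gamma p_+).
\]
The formula follows, and $[\rho]<0$ because $v_-<v_+$.
\end{proof}

\subsection{Evaluation of $\tilde\Gamma$ in the ZND Limit}
It remains to show that $\bar\gamma<0$. Rescaling $x$ by $\epsilon$ replaces $(\epsilon\hat\nu,\epsilon\hat\theta,\epsilon\hat d,k)$ by $(\hat\nu,\hat\theta,\hat d,\epsilon k)$ and preserves the sign of $\bar\gamma$. So we let $k\to0$ with all other data fixed. The first lemma holds for every $k$.

\begin{lemma}\label{shape}
If $v'(x_0)\ge0$, then $v'\ge0\ge T'$ on $[x_0,\infty)$. Moreover
\begin{equation}\label{box}
RT_+/P\le v\le v_+<P/m^2,\qquad T_+\le T\le H/c_v,\qquad 0\le Y,Z\le1 .
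\end{equation}
\end{lemma}
\begin{proof}
Since $Z'\ge0$, we have $0\le Z\le1$. The extreme values of $v$ on $[-\infty,\infty]$ occur where $f=0$, and those of $T$ where $g=0$. In particular $m^2v<P$ everywhere, so $f_T,g_v,g_T,g_Z$ are all negative.

Differentiate the equations for $v$ and $T$ in \eqref{ode}. Let $\alpha,\beta$ be $v',-T'$ multiplied by the positive integrating factors that remove the diagonal terms. Then
\[
\alpha'=b_1\beta,\qquad \beta'=b_2\alpha+b_3Z',\qquad b_1,b_2,b_3>0 .
\]
Suppose $\alpha(x_0)\ge0>\beta(x_0)$. Going backward from $x_0$, as long as $\beta<0$ we have $\alpha\ge0$, and so $\beta\le\beta(x_0)$. These signs therefore persist on $(-\infty,x_0]$, where $v,T,Z$ are then all nondecreasing. This gives $g(x_0)\le g(-\infty)=0$, contrary to $T'(x_0)>0$. So $\alpha(x_0)\ge0$ implies $\beta(x_0)\ge0$. The quadrant $\alpha,\beta\ge0$ is forward invariant, which proves the first claim.

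It follows that $v\le\max(v_-,v_+)=v_+$. Where $g=0$,
\[
c_vT=H-qZ-Pv+\tfrac12m^2v^2
\]
lies between $c_vT_+$ and $H$, which bounds $T$. Where $f=0$, we have $Pv>RT\ge RT_+$.
\end{proof}

Translate the profile so that $v$ first reaches $v_*$ at $x=0$. Then
\begin{equation}\label{halves}
v\le v_*\ \text{ for }x\le0,\qquad v'\ge0\ge T'\ \text{ for }x\ge0 .
\end{equation}
Let $x_1$ be the least $x\ge0$ with $T(x)\le T_i$. On $[x_1,\infty)$ we have $Z\equiv1$, and $\xi_Z$ is constant.

By \eqref{box}, any sequence of translates of profiles with $k\to0$ has a locally uniformly convergent subsequence. Call its limit a \emph{layer}. A layer is a bounded solution of \eqref{ode} with $k=0$, so $Z$ is constant and $Y\equiv Z$. By Lemma~\ref{shape} its $v$ is monotone near $\pm\infty$ and has limits there. So does $T$, being a bounded solution of the linear equation $\theta T'/m=g$. Thus a layer tends to a rest point at each end.

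\begin{lemma}\label{bounded}
There is a constant $L$ such that $x_1\le L$ for all profiles with $k$ small.
\end{lemma}
\begin{proof}
Otherwise take profiles with $k\to0$ and $x_1\to\infty$, and translate $x_1$ to the origin. We obtain a layer with $Z=1$, $v\ge v_*$, $T$ nonincreasing and $T(0)=T_i$. Its limit at $-\infty$ is a rest point with $Z=1$, $v\ge v_*$ and $T\ge T_i$. By \eqref{rest} this point is $X_+$. But $T_+<T_i$.
\end{proof}

\begin{lemma}\label{nozero}
For all profiles with $k$ small, $\omega\ne0$ on $(-\infty,x_1]$.
\end{lemma}
\begin{proof}
By \eqref{rest} and \eqref{jac}, the planar rest points in the region \eqref{box} with $v\le v_*$ form a compact set of saddles. Choose $\eta>0$ so that their stable eigenvalues are less than $-\eta$, and so that $mv/d\ge2\eta$ in \eqref{box}.

If the lemma fails, there are profiles with $k_n\to0$ and points $t_n\le L$ at which $\omega$ vanishes. A combination of $X'$ and $\xi$ then gives a nonzero solution $\psi^n$ of the variational equation that decays at $-\infty$ and has $\psi^n_v(t_n)=\psi^n_Z(t_n)=0$. Let $y_n$ maximize $e^{\eta x}|\psi^n(x)|$ on $(-\infty,t_n]$. Translate $y_n$ to the origin and normalize $|\psi^n(0)|=1$. Along a subsequence, $t_n-y_n\to\ell\in[0,\infty]$, the profiles converge to a layer, and $\psi^n$ converges to a nonzero solution $\psi$ of its variational equation. We have
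\begin{equation}\label{growth}
|\psi(x)|\le e^{-\eta x}\ \text{ for }x<\ell,\qquad \psi_v(\ell)=\psi_Z(\ell)=0\ \text{ if }\ell<\infty .
\end{equation}

Since $k=0$, the component $\psi_Z$ is constant. By \eqref{growth} it is zero, whether $\ell$ is finite or not. Then $d\psi_Y'=-mv\psi_Y$, and the bound at $-\infty$ forces $\psi_Y=0$.

What is left, $(\psi_v,-\psi_T)$, is a nonzero solution of a planar linear system with positive off-diagonal coefficients. At a saddle, the unstable eigenvector of such a system has entries of the same sign, and the stable eigenvector has entries of opposite signs. Since $y_n\le L$, the layer has $v\le v_*$ for $x\le-L$, so it tends exponentially to a saddle as $x\to-\infty$. By Lemma~\ref{conj}, \eqref{growth} and the choice of $\eta$, our solution is asymptotic there to the unstable mode. Its entries are thus nonzero and of the same sign near $-\infty$, and hence for all $x$.

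In particular $\psi_v$ never vanishes, so $\ell=\infty$. But then $y_n\to-\infty$, so by \eqref{halves} the layer has $v\le v_*$ everywhere, and it tends to a saddle at $+\infty$ as well. There $\psi$ decays by \eqref{growth}, so it is asymptotic to the stable mode, whose entries have opposite signs. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Since $\omega>0$ near $-\infty$, Lemma~\ref{nozero} gives $\omega(x_1)>0$. As $Z'(x_1)=0$ and $\xi_Z(x_1)=-\bar\gamma$, this says that $-v'(x_1)\bar\gamma>0$. By \eqref{halves}, $\bar\gamma<0$, so the profile is transversal. Proposition~\ref{signdelta} and part (i) give $\tilde\Gamma=+1$.
\end{proof}

\section{Small $q$ Stability}\label{SQ}
This section is not needed for Theorem~\ref{main}. The gas is again general, and $\lam$ is now complex with $\re\lam\ge0$.

\begin{proof}[Proof of Theorem~\ref{smallq}]
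For $\lam\neq0$, the matrices $\bA_\pm$ have no eigenvalue $i\kappa$ with $\kappa$ real. Indeed, let $e^{i\kappa x}w$ solve a limiting form of \eqref{sym}. The last row gives $\dot Y=0$. Pairing with $Sw$ and taking real parts gives $\kappa\hat w=0$. If $\kappa\ne0$, the momentum row then gives $\dot\rho=0$, and if $\kappa=0$, the system reads $\lam A^0w=0$. So $D$ is defined near every point of the closed right half plane. The profiles approach their end states at a uniform exponential rate, so $D$ depends continuously on $q$, by Lemma~\ref{conj} and the proof of Lemma~\ref{limits}.

At $q=0$ the gas equations do not involve $\dot Y$, and the system is block triangular. Up to a nonvanishing factor, $D$ is then the product of the Evans function of the shock and that of
\[
\lam\rho\dot Y-m\dot Y'+k\rho\varphi\dot Y=(\rho d\dot Y')' .
\]
The two modes that define the second factor decay exponentially, even at $\lam=0$. A zero of this factor would thus give a nonzero decaying solution. But pairing the equation with $\dot Y$ and taking real parts shows that such a solution has $\dot Y'=0$. So $D(\lam)/\lam$ has no zero in $\re\lam\ge0$ when $q=0$, and hence none in a given compact part of this set when $q$ is small.

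It remains to exclude large $|\lam|$, uniformly in $q$. Let $w$ be an eigenfunction. Norms and inner products are those of $L^2$. Pair the last three rows of \eqref{sym} with $\hat w$, integrating by parts the terms that contain $h'$ or $\dot\rho'$. Since $|\lam a+b|\ge(|\lam|a+b)/\sqrt2$ for $a,b\ge0$, we get, for large $|\lam|$,
\[
|\lam|\,\|\hat w\|^2+\|\hat w'\|^2\le C\|\dot\rho\|^2 .
\]
Pairing the mass equation $\lam\dot\rho+(u\dot\rho+\rho\dot u)'=0$ with $-u\dot\rho$ gives
\[
\re\langle\dot u',\dot\rho\rangle\le C\|\dot u\|\,\|\dot\rho\| .
\]
The momentum equation reads $(\dot p-\nu\dot u')'=-\lam\rho\dot u+O(|w|+|\dot u'|)$, and $\dot\rho=-F_1'/\lam$. One integration by parts gives
\[
|\langle\dot p-\nu\dot u',\dot\rho\rangle|\le C\bigl(\|\dot u\|+|\lam|^{-1}\|\dot\rho\|\bigr)\|\dot\rho\| .
\]
As $\dot p=p_\rho\dot\rho+p_T\dot T$ with $p_\rho>0$, these three estimates combine to $\|\dot\rho\|^2\le C|\lam|^{-1/2}\|\dot\rho\|^2$. Hence $w=0$ if $|\lam|$ is large.
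\end{proof}

\end{document}
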